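\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\de}{\partial}
\newcommand{\lm}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title{Finite nonlocal tails for reductions of the Benney system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gibbons, Lorenzoni and Raimondo attached to every reduction of the Benney chain a family of Hamiltonian operators whose nonlocal tails are contour integrals. We find exactly when such a tail is a finite sum, and compute its length. We also prove that, for $n\ge 2m+3$, an $n$-component reduction has no other operator of Ferapontov type with a tail of length $m$. This bound is sharp for every even $m$.
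\end{abstract}

\section*{Introduction}

Benney's moment equations \cite{Be},
$$A^k_t=A^{k+1}_x+kA^{k-1}A^0_x,\qquad k=0,1,\dots,$$
have infinitely many reductions to diagonal systems
$$u^i_t=v_i(u)\,u^i_x,\qquad i=1,\dots,n .$$
Gibbons and Tsarev \cite{GT96,GT99} encoded each of them in a solution $\lm(p,u)$ of the chordal Loewner equations, with critical points $v_i$ and critical values $u^i$. Regular non-diagonalizable reductions do not exist \cite{ALPG}.

Gibbons, Lorenzoni and Raimondo \cite{GLR1} proved that all these systems are Hamiltonian. For any functions $\varphi_1,\dots,\varphi_n$ of one variable they obtained an operator of Ferapontov type,
$$\Pi_\varphi^{ij}=\varphi_i\,\lm''(v_i)\,\delta^{ij}\frac{d}{dx}+\Gamma^{ij}_ku^k_x-\frac1{2\pi i}\sum_{k=1}^n\oint_{C_k}\frac{p_\lm\,u^i_x}{(p-v_i)^2}\left(\frac d{dx}\right)^{-1}\!\frac{p_\lm\,u^j_x}{(p-v_j)^2}\,\varphi_k(\lm)\,d\lm .$$
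They asked whether the integral can be replaced by a finite sum, and did this for two reductions with $n=2$. The number $m$ of terms has a geometric meaning: it is the codimension of an isometric embedding with flat normal bundle \cite{F91}. The value $m=0$ gives the local operators of Dubrovin and Novikov \cite{DN}, and $m=1$ includes the operators of constant curvature \cite{MF}.

The construction was later extended to the dispersionless Toda hierarchy \cite{CLR}. It was also shown that purely nonlocal operators can be added to $\Pi_\varphi$ without changing its metric \cite{GLR2}. There are therefore two questions: when the tail of $\Pi_\varphi$ is finite, and whether some other tail could be shorter. What is known about them comes from particular families. The rational and waterbag reductions and their degenerations have local structures \cite{Kr,BK,FS,Pa}. Pavlov \cite{Pa} describes these as the flat reductions obtained by Dirac restriction of the local brackets of the chain. Dirac reduction of a flat structure in turn produces finite tails \cite{F92}. We know of no earlier necessary condition for a finite tail.

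The aim of this paper is to answer the first question completely, and the second for tails shorter than $n/2-1$. Both answers are expressed through the germs
$$\xi_k=\frac{\varphi_k(\lm(p))}{\lm'(p)}\quad\text{at } p=v_k,\qquad k=1,\dots,n .$$
\begin{itemize}
\item For every $n\ge2$, the tail of $\Pi_\varphi$ is finite if and only if $\xi_1,\dots,\xi_n$ are germs of one rational function $\xi(p)$. Its length is then the number of poles of $\xi\de_p$ other than the $v_k$, minus an explicit correction (Theorem \ref{main1}).
\item If $n\ge2m+3$, every Ferapontov operator of the reduction with a tail of length $m$ is one of the $\Pi_\varphi$, and $\xi\de_p$ has exactly $m$ such poles (Theorem \ref{main2}). For every even $m$ this fails when $n=2m+2$.
\end{itemize}
In the range $n\ge 2m+3$ we thus obtain all pairs consisting of a reduction and a Ferapontov operator. For the hyperelliptic reductions of \cite{YG,BG} we find that no $\Pi_\varphi$ has a finite tail, and that every Ferapontov tail has at least $n/2-1$ terms. We do not classify the finite tails of length $m\ge n/2-1$ which differ from that of $\Pi_\varphi$.

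The first proof is in the spirit of the converse of Abel's theorem \cite{Gr}. The second adapts an argument from the theory of smooth curves: an infinitesimal deformation whose rank is less than the Clifford index is a combination of Schiffer variations (\cite[Theorem 5.1]{CFP}; see also \cite{BGN}). Our curve is the $p$-sphere with cusps at the $v_k$, and we control its linear systems by the Pl\"ucker count of Eisenbud and Harris \cite{EH}. The versions we need are proved below.

Section \ref{s1} collects the facts about reductions and their operators. Section \ref{s2} treats the tail of $\Pi_\varphi$, and Section \ref{s3} treats arbitrary short tails. Section \ref{s4} contains examples, including those which show that the bound is sharp.

\section{Benney reductions and their Hamiltonian operators}\label{s1}

\subsection{Loewner equations}

Throughout, $n\ge2$, the point $u=(u^1,\dots,u^n)$ lies in a small polydisc $U\subset\C^n$, and all data are holomorphic. Real analytic data are covered by complexification. We write $\de_i=\de/\de u^i$, and a prime denotes $\de/\de p$. Poles and zeros are counted with multiplicity.

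By \cite{GT96}, a reduction is given by pairwise distinct velocities $v_i$ and nonvanishing functions $a_i=\de_iA^0$ satisfying
\begin{equation}\label{gt}
\de_iv_j=\frac{a_i}{v_i-v_j},\qquad \de_ia_j=\frac{2a_ia_j}{(v_i-v_j)^2},\qquad i\ne j .
\end{equation}
Put
$$D_i=\de_i-\frac{a_i}{p-v_i}\,\de_p,\qquad W_i=\frac1{p-v_i},\qquad \gamma_{ij}=\frac{a_j}{(v_i-v_j)^2}.$$
For $i\ne j$, the first equation in \eqref{gt} shows that $D_j(p-v_i)$ is divisible by $p-v_i$, and that
\begin{equation}\label{DW}
D_jW_i=\gamma_{ij}(W_j-W_i).
\end{equation}
The second then makes $D_j(a_iW_i)$ symmetric in $i,j$, so the $D_i$ commute.

Near $p=v_k$ there is a unique holomorphic solution of the Loewner equations $D_i\lm=0$ with $\lm(v_k,u)=u^k$. To see this, apply the Frobenius theorem to the holomorphic fields $(p-v_k)D_k$ and $D_i$, $i\neq k$. The equation $D_k\lm=0$ gives $\lm'(v_k)=0$ and $\lm''(v_k)=1/a_k$. We use only these $n$ germs, and do not assume that they continue into one another.

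Thus $t=\sqrt{\lm-u^k}$ is a local parameter at $v_k$. We denote the involution $t\mapsto-t$ by $\sigma_k$. In the coordinates $(t,u)$,
\begin{equation}\label{Dt}
D_k=\de_k-\frac1{2t}\,\de_t .
\end{equation}

\subsection{Ferapontov operators}

The symmetries of the reduction are the solutions of
\begin{equation}\label{sym}
\de_jw^i=\gamma_{ij}(w^j-w^i),\qquad i\ne j .
\end{equation}
Its metrics are \cite{GLR1}
$$g_\varphi=\sum_i\frac{a_i}{\varphi_i(u^i)}\,(du^i)^2,\qquad \varphi_i\neq0 .$$
Let $R_{ij}$ be the sectional curvature of the $(i,j)$ coordinate plane, with the unit sphere having curvature $1$. Following \cite{F91}, a \emph{Ferapontov operator} of the reduction with a finite tail is
$$P^{ij}=g^{ii}\delta^{ij}\frac d{dx}-g^{ii}\Gamma^j_{ik}u^k_x+\sum_{\alpha,\beta=1}^m\eta^{\alpha\beta}\,w^i_\alpha u^i_x\left(\frac d{dx}\right)^{-1}\!w^j_\beta u^j_x .$$
Here $g=g_\varphi$, the $\Gamma^j_{ik}$ are its Christoffel symbols, $\eta$ is a constant symmetric matrix, and the $w_\alpha$ are symmetries. The \emph{kernel} of the tail,
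\begin{equation}\label{K}
K^{ij}(u,\tilde u)=\sum_{\alpha,\beta=1}^m\eta^{\alpha\beta}w^i_\alpha(u)\,w^j_\beta(\tilde u),
\end{equation}
is required to satisfy $K^{ij}(u,u)=R_{ij}$ for $i\ne j$. The \emph{length} of a tail is the least $m$ for which its kernel has the form \eqref{K}, and is infinite if there is none. For the least $m$, the $w_\alpha$ are linearly independent over $\C$ and $\eta$ is invertible.

Let $C_k$ be the image under $\lm$ of a small positively oriented circle about $v_k$, taken at the centre of $U$. We take $U$ so small that $W_i$ is a holomorphic function of $(\lm,u)$ along $C_k$. The main theorem of \cite{GLR1} states that
\begin{equation}\label{T}
T^{ij}(u,\tilde u)=-\frac1{2\pi i}\sum_k\oint_{C_k}\de_\lm W_i(\lm,u)\,\de_\lm W_j(\lm,\tilde u)\,\varphi_k(\lm)\,d\lm
\end{equation}
satisfies $T^{ij}(u,u)=R_{ij}$ for $i\ne j$. The operator $\Pi_\varphi$ has metric $g_\varphi$ and kernel $T$. We use the sign of \cite[(4.7)]{GLR2}, which agrees with our convention for the curvature.

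The germ $\xi_k=\varphi_k(\lm)/\lm'$ has a simple pole at $v_k$ with residue $\varphi_ka_k$. The vector field $\xi_k\de_p=\varphi_k(\lm)\de_\lm$ is invariant under $\sigma_k$ and commutes with every $D_i$. In other words $\cL_i\xi_k=0$, where $[D_i,y\de_p]=(\cL_iy)\de_p$ and
\begin{equation}\label{L}
\cL_iy=\de_iy-\frac{a_i}{p-v_i}\,y'-\frac{a_i}{(p-v_i)^2}\,y .
\end{equation}

\begin{lem}\label{uniq}
If $y(p,u)$ is holomorphic near $p=v_k$ and $\cL_ky=0$, then $y=0$.
\end{lem}
\begin{proof}
A leading term $c(u)(p-v_k)^e$ of $y$, with $e\ge0$, would give $\cL_ky$ the leading term $-(e+1)a_kc\,(p-v_k)^{e-2}$.
\end{proof}

\section{The nonlocal tail in the $p$-plane}\label{s2}

\subsection{A bilinear form on rational functions}

Fix $u\in U$. Let $V$ be the space of rational functions of $p$ which vanish at infinity, have poles only at the $v_k$, and have only odd powers of $t$ in each principal part. On $V$ define
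\begin{equation}\label{B}
B(f,\tilde f)=-\sum_k\res_{p=v_k}\xi_k\,f'\tilde f'\,dp .
\end{equation}
The germs
\begin{equation}\label{F}
F_k=\xi_k-\sum_l\varphi_la_lW_l
\end{equation}
are holomorphic. By the residue theorem, $\xi_k$ may be replaced by $F_k$ in \eqref{B}.

\begin{prop}\label{rank}
For each $u\in U$, the rank of $B$ on $V$ equals the length of the tail of $\Pi_\varphi$. Moreover $T^{ij}(u,u)=B(W_i,W_j)$ for all $i,j$.
\end{prop}
\begin{proof}
Differentiation in $u^l$ at fixed $\lm$ is the operator $D_l$. Writing \eqref{T} in the variable $p$, we see that the derivatives of $T^{ij}$ at $(u,u)$ are the numbers $B(D^{\mathbf a}W_i,D^{\mathbf b}W_j)$, with $\mathbf a,\mathbf b$ multi-indices.

By \eqref{DW}, the functions $D^{\mathbf a}W_i$ have the same span as the functions $D_k^eW_k$, $e\ge0$. The function $D_k^eW_k$ vanishes at infinity and has its only pole at $v_k$. By \eqref{Dt}, this pole has order $2e+1$ and an odd principal part. So the span is $V$, and the rank of $B$ is the rank of the matrix of Taylor coefficients of $T$.

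That rank is the least number of products needed to separate $u$ from $\tilde u$ in $T$. When it is finite, the factors can be taken to be linear combinations of $\tilde u$-derivatives of the columns of $T$. These solve \eqref{sym}, by \eqref{DW}.
\end{proof}

\subsection{Finite rank implies rationality}

\begin{prop}\label{rat}
If $B$ has finite rank on $V$, then $\xi_1,\dots,\xi_n$ are germs of one rational function.
\end{prop}
\begin{proof}
Take $i\ne j$, and let $t$ and $s$ be the local parameters at $v_i$ and $v_j$. We write $p=p(t)$ for a point near $v_i$ and $q=q(s)$ for a point near $v_j$. Let $f,\tilde f\in V$ have poles only at $v_i$ and $v_j$ respectively. Then
$$\tilde f'(p)=\res_{q=v_j}\frac{\tilde f'(q)\,dq}{p-q},$$
and similarly for $f'$. Hence
$$B(f,\tilde f)=-\res_{p=v_i}\,\res_{q=v_j}\frac{F_i(p)-F_j(q)}{p-q}\,d\tilde f(q)\,df(p).$$
Choose the principal parts $t^{-a}$ and $s^{-b}$, with $a,b$ odd. The right side is then $-ab$ times the coefficient of $t^as^b$ in the holomorphic germ
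$$\frac{F_i(p)-F_j(q)}{p-q}=\frac{\xi_i(p)-\xi_j(q)}{p-q}+\sum_l\varphi_la_lW_l(p)W_l(q).$$
So the part of this germ which is odd in both $t$ and $s$ is a finite sum of products.

Put $p_\pm=p(\pm t)$, $q_\pm=q(\pm s)$, $X_\pm=\xi_i(p_\pm)$ and $Y_\pm=\xi_j(q_\pm)$. We have obtained meromorphic germs $b_\alpha$, $c_\alpha$ with
\begin{equation}\label{abel}
\frac{X_+-Y_+}{p_+-q_+}+\frac{X_--Y_-}{p_--q_-}-\frac{X_+-Y_-}{p_+-q_-}-\frac{X_--Y_+}{p_--q_+}=\sum_{\alpha=1}^Mb_\alpha(t)\,c_\alpha(s).
\end{equation}
Differentiating $\lm(p_\pm)=u^i+t^2$ and $\lm(q_\pm)=u^j+s^2$ gives
\begin{equation}\label{ratio}
\frac{X_-}{X_+}=\frac{dp_-/dt}{dp_+/dt},\qquad \frac{Y_-}{Y_+}=\frac{dq_-/ds}{dq_+/ds}.
\end{equation}

The denominators in \eqref{abel} do not vanish near $t=s=0$, so we pass to an algebraic model on which they do. Let $Z_1$ be a smooth irreducible affine variety whose function field is the field generated over $\C$ by $p_\pm,X_\pm,b_\alpha$. After shrinking $Z_1$, these functions are regular, and $p_+-p_-$, $X_\pm$ and $dp_+$ vanish nowhere. Define $Z_2$ in the same way from $q_\pm,Y_\pm,c_\alpha$. The tensor product of the two coordinate rings embeds in the meromorphic germs in $(t,s)$. Therefore \eqref{abel} holds on $Z_1\times Z_2$.

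The hypersurface $p_+=q_+$ in $Z_1\times Z_2$ is smooth and nonempty. Let $E$ be one of its components. It projects dominantly to both factors, because $p_+$ and $q_+$ are submersions. On $E$ the denominators $p_+-q_-$ and $p_--q_+$ do not vanish. We claim that $X_+=Y_+$ on $E$.

If $p_--q_-$ is not identically zero on $E$, only the first term of \eqref{abel} can have a pole along $E$, and the claim follows.

Otherwise $p_--q_-=\kappa\,(p_+-q_+)$ near a general point of $E$, with $\kappa$ regular. At the points of $E$ this gives $dp_-=\kappa\,dp_+$ and $dq_-=\kappa\,dq_+$. Hence $dp_+\wedge dp_-=0$ on $Z_1$, and $p_+,p_-$ satisfy an irreducible polynomial relation. Differentiating this relation on $Z_1$, and also with respect to $t$, shows by \eqref{ratio} that $dp_-=(X_-/X_+)\,dp_+$ on $Z_1$. The same argument applies on $Z_2$. So $X_-=\kappa X_+$ and $Y_-=\kappa Y_+$ on $E$, and $\kappa\ne0$. Multiplying \eqref{abel} by $p_+-q_+$ and restricting to $E$, we get
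$$0=(X_+-Y_+)+\kappa^{-1}(X_--Y_-)=2(X_+-Y_+).$$
This proves the claim.

Thus $X_+(z_1)=Y_+(z_2)$ whenever $p_+(z_1)=q_+(z_2)$. It follows that $X_+$ is constant on the general fibre of $p_+$. So $X_+=\xi(p_+)$ for a rational function $\xi$, and then $Y_+=\xi(q_+)$. This says that $\xi_i$ and $\xi_j$ are germs of $\xi$. Since $j$ was arbitrary, the proof is complete.
\end{proof}

\subsection{The length of the tail}

Let $\cI$ be the field of rational functions of $p$ which are invariant under all the $\sigma_k$. By L\"uroth's theorem, either $\cI=\C$ or $\cI=\C(r)$ for a nonconstant $r$.

Suppose that the $\xi_k$ are germs of a rational function $\xi$. Let $\Delta$ be the divisor of poles of the vector field $\xi\de_p$ on $\mathbb P^1\setminus\{v_1,\dots,v_n\}$. Its multiplicity at infinity is $\max(\deg\xi-2,0)$, where $\deg\xi$ is the order of growth of $\xi$.

If $\cI=\C$, put $\Delta_0=0$. If $\cI=\C(r)$, then $\xi r'\in\cI$, so $\xi\de_p$ is the lift of a rational vector field $\psi(r)\de_r$. In that case let $\Delta_0$ be the polar divisor of $\psi\de_r$ on the $r$-sphere.

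\begin{prop}\label{len}
The rank of $B$ on $V$ is $\deg\Delta-\deg\Delta_0$.
\end{prop}
\begin{proof}
By the residue theorem,
\begin{equation}\label{BD}
B(f,\tilde f)=\sum_{c\in\Delta}\res_{p=c}\xi f'\tilde f'\,dp .
\end{equation}
Let $\Omega$ be the space of germs of holomorphic differentials at the points of $\Delta$, modulo those which vanish on $\Delta$. It has dimension $\deg\Delta$. The right side of \eqref{BD} defines a nondegenerate form on $\Omega$. We need its rank on the image $S$ of $V$ under $f\mapsto df$.

Let $L(\Delta)$ be the space of rational functions with poles bounded by $\Delta$. The map $\rho\mapsto\rho\,dp/\xi$ identifies $L(\Delta)/\C$ with $\Omega$. The element $\rho$ is orthogonal to $S$ if and only if, for all $f\in V$,
$$0=\sum_{c\in\Delta}\res_c\rho\,df=-\sum_k\res_{v_k}\rho\,df .$$
This means that $\rho$ is even in $t$ at every $v_k$. So $S^\perp=(\cI\cap L(\Delta))/\C$, and we are done if $\cI=\C$.

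Let $\cI=\C(r)$. Consider a point where $r$ has ramification index $\nu$, lying over a point where $\psi\de_r$ has a pole of order $e\in\mathbb Z$. There $\xi\de_p$ has a pole of order $\nu e+\nu-1$. At $v_k$ this order is $1$ and $\nu$ is even, so $e=0$. It follows that all points over $\Delta_0$ lie in $\Delta$, and that $\rho(r)\in L(\Delta)$ if and only if $\rho\in L(\Delta_0)$. Hence $\dim S^\perp=\deg\Delta_0$.

On $S^\perp=L(\Delta_0)/\C$ the form equals
$$\deg r\sum_{c\in\Delta_0}\res_c\rho\tilde\rho\,\frac{dr}{\psi}.$$
This is nondegenerate, since $\Delta_0$ is exactly the zero divisor of $dr/\psi$. So the form is nondegenerate on $S$ as well, and its rank is $\dim S=\deg\Delta-\deg\Delta_0$.
\end{proof}

Propositions \ref{rank}, \ref{rat} and \ref{len} together give our first result.

\begin{thm}\label{main1}
For a Benney reduction with $n\ge2$ components, the following are equivalent.
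\begin{enumerate}
\item[(i)] The tail of $\Pi_\varphi$ has finite length.
\item[(ii)] At some $u\in U$, the germs $\varphi_k(\lm)/\lm'$, $k=1,\dots,n$, are germs of one rational function $\xi(p)$.
\item[(iii)] This holds at every $u\in U$.
\end{enumerate}
In that case the length of the tail is $\deg\Delta-\deg\Delta_0$.
\end{thm}

\begin{cor}
If $\Pi_\varphi$ and $\Pi_{\tilde\varphi}$ have finite tails and their metrics are not proportional, then the Loewner equations have a nonconstant solution rational in $p$.
\end{cor}
\begin{proof}
The rational function $\xi/\tilde\xi$ equals $\varphi_k(\lm)/\tilde\varphi_k(\lm)$ near $v_k$.
\end{proof}

\subsection{The reductions with a finite tail}

Replacing $u^k$ by $\int du^k/\varphi_k$ changes neither the metric, nor the germs $\xi_k$, nor the kernel $T$. We may therefore take all $\varphi_k=1$ in this subsection.

Let $\mathcal X_{n,d}$ be the manifold of rational vector fields $\xi\de_p$ with $n$ marked simple poles $v_1,\dots,v_n\in\C$ and exactly $d$ further poles. Put $a_i=\res_{v_i}\xi\,dp$.

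\begin{prop}\label{param}
The equations
\begin{equation}\label{flow}
\de_i\xi=\frac{a_i}{p-v_i}\,\xi'+\frac{a_i}{(p-v_i)^2}\,\xi,\qquad i=1,\dots,n,
\end{equation}
define commuting flows on $\mathcal X_{n,d}$. Every joint solution is a Benney reduction with $\lm'=1/\xi$ and $\deg\Delta=d$. Every reduction satisfying the conditions of Theorem \ref{main1} is obtained in this way.
\end{prop}
\begin{proof}
Write $\xi\de_p$ as a ratio of coprime binary forms of degrees $n+d+2$ and $n+d$. Varying these forms shows that the tangent space to $\mathcal X_{n,d}$ consists of all vector fields with poles bounded by twice the polar divisor of $\xi\de_p$. The right side of \eqref{flow} is the bracket $[a_iW_i\de_p,\xi\de_p]$. Away from $v_i$ it creates no new pole and raises the order of each pole by at most one. At $v_i$ the triple poles cancel. So \eqref{flow} defines vector fields $\de_i$ on $\mathcal X_{n,d}$.

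The principal part of \eqref{flow} at $v_j$, $j\ne i$, gives \eqref{gt}. As in Section \ref{s1}, this implies $[D_i,D_j]=[\de_i,\de_j]$. The left side commutes with $\xi\de_p$. So $[\de_i,\de_j]$ annihilates $\xi(p)$ for every $p$, and is therefore zero. A joint solution thus solves \eqref{gt}. The germs $\xi$ and $1/\lm'$ at $v_k$ have the same principal part, so they agree by Lemma \ref{uniq}.

Conversely, consider any reduction. The equations $\cL_i\xi_k=0$ express the derivatives of the $v_k$, and of the Laurent coefficients of the $\xi_k$, through these same quantities. So the germs at one point $u$ determine the reduction. If they come from a rational $\xi$, the reduction is the solution of \eqref{flow} through $\xi$.
\end{proof}

In particular, $\deg\Delta$ does not depend on $u$. The function $\lm=\int dp/\xi$ is a rational function plus a linear combination of logarithms. Its critical points are the $v_k$ and the points of $\Delta$.

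\section{Operators with a short tail}\label{s3}

We now consider an arbitrary Ferapontov operator. Only the off-diagonal entries of its kernel at $\tilde u=u$ are prescribed, so Proposition \ref{rat} does not apply. Below, ``generic'' means on a dense open subset of $U$.

\subsection{Relations between symmetries}

Given symmetries $w_1,\dots,w_M$, put $\mathbf w^i=(w^i_1,\dots,w^i_M)$ and
$$N(u)=\Big\{\sum_ic_iW_i\ :\ \sum_ic_i\mathbf w^i(u)=0\Big\}.$$

\begin{lem}\label{rel}
Suppose that the matrix $(w^i_\alpha)$ has generic rank $\mu$, with $2\mu\le n$. Then for generic $u$ and each $k$, some element of $N(u)$ has a pole at $v_k$. Moreover, the span of $w_1,\dots,w_M$ over $\C$ has dimension $\mu$.
\end{lem}
\begin{proof}
We work where the rank of every subfamily of the $\mathbf w^i$ is locally constant. There $\dim N=n-\mu$. Suppose that $c_k=0$ in every relation. Equations \eqref{sym} and \eqref{DW} have the same coefficients, so differentiating a relation in $u^k$ shows that $D_k$ preserves the sections of $N$. Hence, for any section $f$, all the functions $D_k^ef$ are holomorphic at $v_k$.

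If the odd part of $f$ began with $t^{2e+1}$, then by \eqref{Dt} the function $D_k^{e+1}f$ would have a pole. So all elements of $N$ are invariant under $\sigma_k$. By L\"uroth's theorem, they are rational functions of a single rational function $\rho(p)$ of degree at least two. Their poles are simple and lie among $n-1$ points. These poles therefore fill at most $(n-1)/2$ unramified fibres of $\rho$. Since $N$ contains no nonzero constant, $n-\mu\le(n-1)/2$. This contradicts $2\mu\le n$.

Now let $I(u)\subset\C^M$ be the span of the $\mathbf w^i$. By \eqref{sym}, $\de_j\mathbf w^i\in I$ for $i\ne j$. We have just shown that $\mathbf w^j$ is a combination of the other rows, so also $\de_j\mathbf w^j\in I$. Thus $I$ is a constant subspace of dimension $\mu$. Its annihilator is the space of linear relations among the $w_\alpha$ over $\C$.
\end{proof}

\subsection{A rational curve with cusps}

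Let $\cH$ be the $n$-dimensional span of the $dW_i$. It consists of the differentials which are holomorphic away from the $v_k$ and have at most double poles, without residues, at the $v_k$. These are the regular differentials of a rational curve with $n$ cusps. The next count is the one used in \cite{EH}.

\begin{lem}\label{plu}
\begin{enumerate}
\item[(a)] Let $\cA$ and $\cB$ be spaces of rational differentials and of rational functions, of dimensions $\ell,\ell'\geq1$. If $\cA\cdot\cB\subset\cH$, then $\ell\ell'\le n$.
\item[(b)] Let $\cA\subset\cH$ have dimension $\ell>n/2$, and contain for each $k$ an element with a pole at $v_k$. Then the elements of $\cA$ have at most $n-\ell$ common zeros.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $\cH$ as a space of sections of $\Omega^1_{\mathbb P^1}(2\sum v_k)$, a line bundle of degree $2n-2$. No such section in $\cH$ vanishes to order exactly one at a point $v_k$.

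After removal of fixed parts, $\cA$ and $\cB$ give linear systems without base points, of degrees $d$ and $d'$. The common zero divisor $Z$ of the products has degree $2n-2-d-d'$. Its multiplicity at $v_k$ is $0$ or at least $2$. If $n'$ of the points $v_k$ lie outside $Z$, then
$$d+d'\le2n'-2 .$$
At each of these $n'$ points, neither system has a member vanishing to order exactly one. So the Wronskian of the first system vanishes there to order at least $\ell-1$. This Wronskian has $\ell(d-\ell+1)$ zeros in all. The second system is treated in the same way, and we get
$$d\ge\ell-1+n'-\frac{n'}{\ell},\qquad d'\ge\ell'-1+n'-\frac{n'}{\ell'} .$$
The three inequalities give $n'(1/\ell+1/\ell')\ge\ell+\ell'$, that is, $\ell\ell'\le n'$. This proves (a).

For (b), take $\cB=\C$. Then $d'=0$ and $n'=n$, so
$$\deg Z\le n-\ell-1+n/\ell<n-\ell+1 .\qedhere$$
\end{proof}

\begin{prop}\label{point}
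Let $P$ be a Ferapontov operator with metric $g_\varphi$ and a tail of length $m$, where $n\ge2m+3$. For generic $u$, the matrix $K(u,u)$ has rank $m$, and there is a rational function $\xi(p)$ with the following properties.
\begin{enumerate}
\item[(a)] The field $\xi\de_p$ has at most $m$ poles away from the $v_k$.
\item[(b)] For each $k$, $\xi-\xi_k=O((p-v_k)^2)$, and the coefficient of $(p-v_k)^3$ in $\xi-\xi_k$ is $c_k=T^{kk}(u,u)-K^{kk}(u,u)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $K$ in the form \eqref{K} with the least $m$. By Lemma \ref{rel}, the matrix $(w^i_\alpha)$ has generic rank $m$. Regard $K(u,u)$ as a bilinear form on the span of the $W_i$. It has rank $m$, and its null space is $N=N(u)$, of dimension $n-m$.

Put $G_k=F_k+c_k(p-v_k)^3$. The added term affects only a diagonal entry, so for all $i,j$
\begin{equation}\label{KG}
K^{ij}(u,u)=-\sum_k\res_{p=v_k}G_kW_i'W_j'\,dp .
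\end{equation}
Let $\mathcal O_k$ be the ring of holomorphic germs at $v_k$ whose first derivative vanishes at $v_k$. Given $f\in N$, let $h$ be the sum of the principal parts of the germs $G_kf'$. The residues of $hW_j'\,dp$ sum to zero, so \eqref{KG} gives
$$0=-\sum_k\res_{v_k}(G_kf'-h)W_j'\,dp=(G_jf'-h)'(v_j).$$
Let $\cE$ be the space of pairs $(f,h)$ such that $f\in N$, the function $h$ is rational with poles only at the $v_k$, and
$$h-G_kf'\in\mathcal O_k\quad\text{for all }k .$$
We have shown that every $f\in N$ occurs, and $h$ is unique up to a constant. So $\dim\cE=n-m+1$.

For two such pairs, the differential
$$h_1\,df_2-h_2\,df_1=(h_1-G_kf_1')\,df_2-(h_2-G_kf_2')\,df_1$$
has at most a double pole and no residue at $v_k$, so it lies in $\cH$. This defines a linear map $\Lambda^2\cE\to\cH$. The Grassmannian of planes in $\cE$ has dimension $2(n-m-1)\ge n$. It therefore meets the projectivized kernel, which has codimension at most $n$. So there are two independent pairs with $h_1f_2'=h_2f_1'$.

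The functions $f_1,f_2$ are independent. Otherwise a change of basis would make the first pair $(0,1)$. Then $f_2=0$ and $h_2$ is constant, so the pairs would be dependent. Put $\Phi=h_1/f_1'=h_2/f_2'$ and
$$\cA=\{df:(f,\Phi f')\in\cE\},\qquad \cB=\{h-\Phi f':(f,h)\in\cE\}.$$
Their dimensions satisfy $\ell\ge2$ and $\ell+\ell'=n-m+1$. Also $1\in\cB$, and $\cA\cdot\cB\subset\cH$ by the previous paragraph. If $\ell'\ge2$, then
$$\ell\ell'\ge2(\ell+\ell'-2)=2(n-m-1)>n,$$
which contradicts Lemma \ref{plu}(a). Hence $\cB=\C$, and $(f,\Phi f')\in\cE$ for every $f\in N$.

Away from the $v_k$, the field $\Phi\de_p$ applied to any $f\in N$ gives a holomorphic function. Its poles there are thus common zeros of the $df$. By Lemmas \ref{rel} and \ref{plu}(b), there are at most $m$ of them.

At $v_k$, choose $f\in N$ with a pole. Then $f'=c\,(p-v_k)^{-2}\big(1+O((p-v_k)^2)\big)$ with $c\ne0$. Since $(\Phi-G_k)f'\in\mathcal O_k$, the germ $\Phi-G_k$ is $O((p-v_k)^2)$ and has no cubic term. The function $\xi=\Phi+\sum_l\varphi_la_lW_l$ has the required properties.
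\end{proof}

\subsection{The classification}

It remains to use the dependence on $u$ to pass from agreement of jets to equality of germs.

\begin{thm}\label{main2}
Let $P$ be a Ferapontov operator of an $n$-component Benney reduction, with metric $g_\varphi$ and a tail of length $m$. If $n\ge2m+3$, then the germs $\varphi_k(\lm)/\lm'$ are germs of one rational function, $\deg\Delta=m$, and $P=\Pi_\varphi$.
\end{thm}
\begin{proof}
We first show that $\Phi$, and hence $\xi$, depends holomorphically on $u$ on some open set. Consider polynomials $Q_1,Q_2$ of degrees at most $m+2$ and $m$, subject to
$$Q_1-Q_2F_k=O((p-v_k)^2),\qquad k=1,\dots,n .$$
These linear equations have holomorphic coefficients. For generic $u$, the numerator and denominator of $\Phi$ solve them. Every nonzero solution has $Q_1/Q_2=\Phi$, since the cross product of two solutions, one of which is in lowest terms, has degree at most $2m+2$ and $2n$ zeros. On an open set where the system has constant rank we can choose a holomorphic nonzero solution. After shrinking this set, $\Phi$ is holomorphic near each hypersurface $p=v_k$.

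Now consider the rational vector field
$$(\cL_i\xi)\de_p=[D_i,\xi\de_p].$$
The field $D_i$ is holomorphic away from $v_i$, including at infinity. So this commutator has at most $2m$ poles away from the $v_k$. Near $v_k$ we have $\cL_i\xi=\cL_i(\xi-\xi_k)$, with $\xi-\xi_k=O((p-v_k)^2)$. For $k=i$ this is holomorphic, by \eqref{L}. For $k\ne i$ it is $O((p-v_k)^2)$, because $p-v_k$ divides $D_i(p-v_k)$.

The commutator thus has at least $2n-2$ zeros and at most $2m$ poles. A nonzero rational vector field has exactly two more zeros than poles, and $2n-2>2m+2$. Hence $\cL_i\xi=0$ for all $i$. By Lemma \ref{uniq}, $\xi=\xi_k$ near $v_k$. So Theorem \ref{main1} applies, and $\deg\Delta\le m$.

Proposition \ref{point}(b) now gives $c_k=0$. Thus $K(u,u)=T(u,u)$, including the diagonal entries. This matrix has generic rank $m$, so the tail of $\Pi_\varphi$ has length at least $m$. Theorem \ref{main1} gives
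$$m\le\deg\Delta-\deg\Delta_0\le\deg\Delta\le m,$$
and all these numbers are equal.

Finally, write $T$ in the form \eqref{K}, with symmetries $\tilde w_1,\dots,\tilde w_m$ and a matrix $\tilde\eta$. At generic $u$, both the $w_\alpha$ and the $\tilde w_\alpha$ span the image of $K(u,u)$. Lemma \ref{rel}, applied to all $2m$ symmetries, shows that $\tilde w=wC$ for a constant matrix $C$. The equality $K(u,u)=T(u,u)$ then gives $\eta=C\tilde\eta C^{\mathsf T}$. Hence $K(u,\tilde u)=T(u,\tilde u)$, and $P=\Pi_\varphi$.
\end{proof}

With Proposition \ref{param}, the theorem lists all reductions and operators in the range $n\ge2m+3$. They are the solutions of \eqref{flow} on $\mathcal X_{n,m}$, with the tail given by \eqref{BD}. It also gives a lower bound for every $n$.

\begin{cor}\label{lower}
Let $\ell\le\infty$ be the length of the tail of $\Pi_\varphi$. Every Ferapontov operator with metric $g_\varphi$ has a tail of length at least $\min(\ell,\lceil n/2\rceil-1)$.
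\end{cor}
\begin{proof}
A tail of length $m<\ell$ differs from that of $\Pi_\varphi$. By Theorem \ref{main2}, $n\le 2m+2$.
\end{proof}

\begin{cor}
Let $n\ge5$. The metric $g_\varphi$ has constant curvature $c$ if and only if
$$\frac{\varphi(\lm)}{\lm'}=-c\,p^3+b_2p^2+b_1p+b_0+\sum_k\frac{\varphi_ka_k}{p-v_k}$$
near every $v_k$, for some functions $b_0,b_1,b_2$ of $u$. For $c=0$ it suffices that $n\ge3$.
\end{cor}
\begin{proof}
Sufficiency follows from \eqref{BD}. Conversely, constant curvature gives a Ferapontov operator with kernel $K^{ij}=c$. If $c=0$, Theorem \ref{main2} gives $\Delta=0$. If $c\ne0$, then $\Delta$ is a single point and $T^{ij}=c$ for all $i,j$. A finite point $p_0$ would make all the numbers $(p_0-v_i)^2$ equal, by \eqref{BD}, which is impossible. So $\Delta$ is the point at infinity, and \eqref{BD} fixes the coefficient of $p^3$.
\end{proof}

For $c=0$ this recovers the flat reductions described in \cite{Pa}, together with their projective images, without assuming that the bracket comes from the chain.

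\section{Examples}\label{s4}

\subsection{Zakharov reductions}

Let
$$\lm=p+\sum_{a=1}^L\frac{b_a}{p-c_a},\qquad n=2L,$$
and take all $\varphi_i(\lm)=\lm^k$, $k\in\mathbb Z$, with nonzero critical values. The generator $r$ of $\cI$ has at least $2L$ critical points, so its degree is at least $L+1$. Hence $\cI=\C(\lm)$. The divisor $\Delta_0$ has degree $\max(k-2,0,-k)$, and $\Delta$ is its pull-back under $\lm$. By Theorem \ref{main1} the length of the tail is
$$L\,\max(k-2,\,0,\,-k).$$
For $L=1$ this is the number of terms in the expansions of \cite{GLR1}.

\subsection{Hyperelliptic reductions}

The Schwarz--Christoffel reductions of \cite{YG,BG} have
$$\lm'=\frac{\prod_{k=1}^n(p-v_k)}{\sqrt{\prod_{a=1}^{2n}(p-e_a)}},$$
where the points $v_k,e_a$ are all distinct.

\begin{prop}
For these reductions with $n\ge2$, no operator $\Pi_\varphi$ has a finite tail. Every Ferapontov operator has a tail of length at least $n/2-1$. In particular there is no local one when $n\ge3$.
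\end{prop}
\begin{proof}
Suppose that $\xi$ is rational. The quadratic differential $Q=d\lm^2$ is rational and invariant under each $\sigma_k$. So $\xi^2\lm'^2\in\cI$. This function is not constant, since $\lm'$ is not rational. Hence $\cI=\C(r)$. As $Q/dr^2\in\cI$, we have $Q=r^*Q_0$ for a rational quadratic differential $Q_0$.

At a point of ramification index $\nu$,
$$\operatorname{ord}Q+2=\nu\,(\operatorname{ord}Q_0+2).$$
The left side is negative only at infinity, where it equals $-2$. So infinity is the only point in its fibre, and $\deg r=\nu\le2$. Then $r$ has at most one finite critical point. But every $v_k$ is critical for $r$, a contradiction. Theorem \ref{main1} and Corollary \ref{lower} give the statements.
\end{proof}

\subsection{Lax functions with triple poles}

We show that Theorem \ref{main2} fails for $n=2m+2$, for every even $m$. Take the rational reduction \cite{Kr}
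$$\lm=p^3+\alpha p+\beta+\sum_{a=1}^{L-1}\sum_{b=1}^3\frac{c_{ab}}{(p-c_a)^b},\qquad n=4L-2,$$
with generic coefficients, and let all $\varphi_i(\lm)=\lm^2$. Then $\Delta$ is twice the sum of the $L$ poles of $\lm$.

At the pole $c_a$, with $c_L=\infty$, use the parameter $z=\lm^{-1/3}$ and expand $W_i=\sum_bw^i_{ab}z^b$. Since $D_jz=0$, each $w_{ab}$ is a symmetry. Also $w_{L0}=0$. Formula \eqref{BD} gives
$$T^{ij}(u,u)=-\frac23\sum_{a=1}^L\big(w^i_{a1}w^j_{a2}+w^i_{a2}w^j_{a1}\big).$$
As in \cite{GLR2}, the residue theorem for $W_iW_j\,d\lm$ gives
$$\delta_{ij}\,\lm''(v_i)=3\sum_{a=1}^L\ \sum_{b+b'=3}w^i_{ab}w^j_{ab'} .$$
Therefore
$$\frac23\sum_{a=1}^{L-1}\big(w^i_{a0}w^j_{a3}+w^i_{a3}w^j_{a0}\big)=T^{ij}(u,u)+\frac29\,\delta_{ij}\,\lm''(v_i).$$
The left side equals $R_{ij}$ for $i\ne j$. It defines a Ferapontov operator with a tail of length $m\le2L-2$. Its diagonal entries show that this operator is not $\Pi_\varphi$. Theorem \ref{main2} excludes $m<2L-2$, so $m=2L-2$ and $n=2m+2$, while $\deg\Delta=m+2$.

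For $L=1$ this is the flat metric of the dispersionless Boussinesq system with $\varphi=\lm^2$, found in \cite{GLR1}.

\end{document}
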